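# Classifying the Asymptotic Complexity of Multi-Dimensional VASS MDPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the asymptotic complexity of Markov decision processes over vector addition systems with states (VASS MDPs), in every dimension and for every control graph. Each of the termination, counter, and transition complexities is either unbounded or belongs, with high probability, to a computable level of the Grzegorczyk hierarchy, and there is a gap between any two consecutive levels. Membership in each fixed level above the polynomial one is NP-complete, and so is almost-sure termination. The classification of termination complexity extends to stochastic games. No such classification exists for expected values: we prove that linearity and finiteness of the expected termination time are undecidable.

## 1 Introduction

A vector addition system with states (VASS) is a finite automaton whose transitions add integer vectors to $d$ counters. A computation ends when a counter becomes negative. VASS over-approximate programs with integer variables, so bounds on their computations give bounds on running time [20].

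Without probabilities, these bounds are well understood. Linear and polynomial growth can be recognized in polynomial time [8, 18], and the polynomial degree is computable [21, 4]. Kučera, Leroux, and Velan [17] treated the remaining growth rates. They showed that termination complexity either lies in the $k$-th Grzegorczyk class or grows essentially as fast as the generator of the next class. For fixed $k$, the alternative is decidable in polynomial time.

Probabilistic programs lead to VASS Markov decision processes (VASS MDPs). Brázdil et al. [7] decided linearity of the expected termination time when the maximal end components (MECs) form a DAG, and asked whether the general problem is decidable. Ajdarów and Kučera [1] replaced expectations by *estimates* that hold with probability tending to one. These are taken separately for each *type*, that is, each sequence of visited MECs. They classified the one-dimensional case and posed the problem of a full and effective classification in higher dimensions. Ajdarów then computed the polynomial degrees of strongly connected VASS MDPs [2], and separated polynomial growth from growth at least $2^{n^{1/2-\varepsilon}}$ in general VASS MDPs [3]. To our knowledge, no classification was known beyond this threshold.

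**Our Contribution:** We classify all VASS MDPs with the precision achieved in [17] for VASS.

- For every complexity measure and every type, there is a computable *level* $\ell\in\{2,\dots,d+2,\infty\}$. With high probability, no strategy exceeds a certain function of the $\ell$-th Grzegorczyk class. For $\ell\ge3$, some strategy reaches $F_\ell(\Omega(n))$, where $F_\ell$ generates that class (Theorem 1).
- A VASS MDP terminates almost surely iff its termination level is finite. This property is NP-complete, and so is having level at most $k$, for each fixed $k\ge 3$ (Theorem 15). Both problems are in P without probabilities.
- The classification of termination complexity extends to stochastic VASS games (Theorem 17).
- Linearity of the *expected* termination time is undecidable, which answers the question of [7]. Its finiteness is undecidable even for strongly connected VASS MDPs (Theorem 18).

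We also reduce polynomial estimates for arbitrary types to the strongly connected case. Together with [2], this settles the two conjectures of [1], in the form made precise in Theorem 14. No other result of this paper depends on [2] or [3].

## 2 Preliminaries

We write $\mathbf n$ for the vector with all entries $n$, and $\mathbf v|_S$ for the restriction of $\mathbf v$ to $S$. Constants hidden in $O$ and $\Omega$ never depend on the initial counter values or on the strategy. An event is *overwhelming in $N$* if its probability is $1-O(e^{-\Omega(N)})$.

### 2.1 VASS Markov Decision Processes

A *$d$-dimensional VASS MDP* $\mathcal A$ has a finite set $Q$ of states, each nondeterministic or probabilistic, and a finite set $T\subseteq Q\times\mathbb Z^d\times Q$ of transitions. Every state has an outgoing transition. The transitions leaving a probabilistic state carry positive rational probabilities summing to one. Numbers are written in binary. We let $\mathit{Cnt}$ be the set of counters, and $U\ge1$ a bound on the absolute values of all updates.

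A *strategy* resolves the nondeterministic choices, using the history and private randomness. A strategy $\sigma$ and a configuration $p\mathbf v\in Q\times\mathbb Z^d$ determine a probability measure $\mathbb P^\sigma_{p\mathbf v}$ on infinite computations. A computation *terminates* when some counter first becomes negative. The *effect* of a path is the sum of its updates.

An *action* is either one transition leaving a nondeterministic state, or the set of all transitions leaving a probabilistic state. Its transitions are its *outcomes*. In each step, an action is chosen and then an outcome is drawn. Stopping times may depend on the chosen action.

An *end component* (EC) is a nonempty set of actions whose outcomes form a strongly connected graph on their endpoints. The *MECs of a set $B$* of actions are the maximal ECs contained in $B$. They have disjoint state sets. We call $B$ *trim* if it is the union of its MECs.

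A *flow* on an EC $E$ is a vector $\mathbf x\in\mathbb R_{\ge0}^E$ such that, after distributing each $\mathbf x(a)$ over the outcomes of $a$ according to their probabilities, inflow equals outflow at every state. Its *drift* $\Delta(\mathbf x)$ is the $\mathbf x$-weighted sum of the expected updates of the actions.

A *rank* is a function $\rho(q\mathbf v)=\mathbf z(q)+\mathbf y\cdot\mathbf v$ with rational $\mathbf y,\mathbf z$. It is *non-increasing on $E$* if its expected change under every action of $E$ is at most zero.

### 2.2 Standard Tools

The first fact is Farkas' lemma, in the form underlying the constraint systems of [21, 1].

**Fact A.** A rational $\mathbf y$ satisfies $\mathbf y\cdot\Delta(\mathbf x)\le0$ for all flows $\mathbf x$ on $E$ iff some rank with coefficient vector $\mathbf y$ is non-increasing on $E$.

**Fact B.** Consider a finite MDP with $s$ states and least transition probability $p$, under any strategy. On almost every infinite run, the actions used infinitely often form an EC. The expected number of steps whose action lies in no EC is at most $sp^{-s}$.

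See [5] for the first statement. For the second, collapse the MECs. No EC remains, so the states can be ordered such that every remaining action has an outcome leading to an earlier state. After any history, fewer than $s$ further such steps therefore occur with probability at least $p^s$.

**Fact C.** Let $X_1,X_2,\dots$ have uniformly exponential tails, conditionally on the past. Let $Z_m=X_1+\dots+X_m$, fix $\eta>0$, and let $b\ge0$.

1. If all conditional means are at least $\mu$, then $\mathbb P[Z_m<(\mu-\eta)m-b]\le e^{-\Omega(m+b)}$. The symmetric statement holds for upper bounds.
2. If the conditional mean of $X_{m+1}$ is at most $-\eta$ when $Z_m>0$ and at least $\eta$ otherwise, then $\mathbb P[|Z_m|>b]=O(e^{-\Omega(b)})$, uniformly in $m$.

Both follow from Markov's inequality and $\mathbb E[e^{\theta X}\mid\text{past}]\le1+\theta\,\mathbb E[X\mid\text{past}]+O(\theta^2)$. In (2), which is Hajek's drift bound [12], this gives $\mathbb Ee^{\pm\theta Z_{m+1}}\le(1-\theta\eta/2)\,\mathbb Ee^{\pm\theta Z_m}+O(1)$ for small $\theta>0$.

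## 3 Asymptotic Complexity Measures and Growth Rates

An example shows what is needed beyond polynomial growth. Two counters start at $n$, and a strategy repeatedly chooses a direction in which to move one unit between them.

- In the first program, the unit moves in the chosen direction with probability $2/3$, and in the opposite direction otherwise.
- In the second program, it moves in the chosen direction with probability $1/3$, and stays otherwise.

The expected updates are identical, so the programs have the same flows, drifts, and non-increasing ranks. The first program terminates almost surely, although a strategy can keep it alive for exponentially many steps. The second can be kept alive forever. We must therefore distinguish counters that can be steered in expectation from counters that can be confined with certainty.

### 3.1 Measures, Types, and Estimates

We use the measures of [1]. The termination time is $\mathcal L$, the supremum of counter $c$ before termination is $\mathcal C[c]$, and the number of executions of transition $t$ until termination is $\mathcal T[t]$. We put $\mathcal L_{\exp}(n)=\sup_{p,\sigma}\mathbb E^\sigma_{p\mathbf n}[\mathcal L]$.

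A *sojourn* is a maximal block of consecutive states in one MEC of $\mathcal A$. The sequence $\mathit{mecs}$ lists the MECs of the successive sojourns of an infinite path. A *type* is a finite sequence obtained in this way. A step is *transient* if its action lies in no MEC.

Call a state $p$ and strategies $\sigma_1,\sigma_2,\dots$ *admissible* for a type $\beta$ if $\inf_n\mathbb P^{\sigma_n}_{p\mathbf n}[\mathit{mecs}=\beta]>0$. A function $f$ is

- a *lower estimate* of a measure $\mathcal F$ for $\beta$ if, for each $\varepsilon>0$, some admissible choice has $\mathbb P^{\sigma_n}_{p\mathbf n}[\mathcal F\ge f(n)^{1-\varepsilon}\mid \mathit{mecs}=\beta]\to1$;
- an *upper estimate* if, for each $\varepsilon>0$, every admissible choice has $\mathbb P^{\sigma_n}_{p\mathbf n}[\mathcal F\ge f(n)^{1+\varepsilon}\mid \mathit{mecs}=\beta]\to0$;
- a *tight estimate* if it is both.

In [1], the probabilities of $\beta$ are only required to be positive. Read literally, this lets a strategy complete $\beta$ only after an arbitrarily lucky run. The examples of [1] presuppose that this is excluded, and we exclude it explicitly.

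### 3.2 The Grzegorczyk Hierarchy

Let $F_3(n)=2^n$, $F_{k+1}(n)=F_k^{(n)}(1)$, and $F_\infty(n)=\infty$. Let $\mathcal G_2$ be the class of polynomially bounded functions. For $k\ge3$, let $\mathcal G_k$ be the class of functions bounded by a fixed iterate of $F_k$. Thus $\mathcal G_3$ means elementary growth, and $F_4$ is the tower function. We use these standard properties:

- $\mathcal G_k$ is closed under sums, products, and composition.
- If $h\in\mathcal G_{k-1}$ and $g,g'\in\mathcal G_k$, then $n\mapsto h^{(g(n))}(g'(n))$ is in $\mathcal G_k$.
- For every $K$, the function $F_{k+1}(\lfloor n/K\rfloor)$ eventually exceeds each function of $\mathcal G_k$.
- $F_k(n+1)\ge2F_k(n)$.

## 4 A Dichotomy at Every Level of the Hierarchy

This section establishes the main theorem.

**Theorem 1.** Let $\mathcal A$ be a $d$-dimensional VASS MDP, $\beta$ a type, and $\mathcal F$ one of $\mathcal L,\mathcal C[c],\mathcal T[t]$. There is a computable $\ell\in\{2,\dots,d+2\}\cup\{\infty\}$ with the following properties.

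**(U)** If $\ell<\infty$, there is $g\in\mathcal G_\ell$ such that for all $p$, $\sigma$, and $N\ge n\ge1$,
$$\mathbb P^\sigma_{p\mathbf n}[\mathcal F>g(N)\text{ and }\mathit{mecs}=\beta]\le 1/N .$$

**(L)** If $\ell\ge3$, there are $p$ and $K$ such that for all $n\ge K$ and all integers $Y\le F_\ell(\lfloor n/K\rfloor)$, some strategy $\sigma$ satisfies
$$\mathbb P^\sigma_{p\mathbf n}[\mathit{mecs}=\beta]\ge1/K\qquad\text{and}\qquad\mathbb P^\sigma_{p\mathbf n}[\mathcal F\ge Y\mid\mathit{mecs}=\beta]\ge1-e^{-n/K}.$$

These properties determine $\ell$, which we call the *level* of $\mathcal F$ for $\beta$.

We give four rules for deriving upper bounds in $\mathcal G_k$. We then show that every counter they fail to bound can be pumped to $F_{k+1}$. The alternative between ranks and pumping goes back to the non-probabilistic analyses [18, 21, 17]. The probabilistic difficulty is that a pump may run for so long that even very unlikely fluctuations of the small counters occur. Our induction therefore carries a set $S$ of counters that must be confined with certainty.

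### 4.1 Stable End Components

For $S\subseteq\mathit{Cnt}$, the *$S$-unfolding* of $\mathcal A$ is the MDP on $Q\times\mathbb Z^S$ that records the counters of $S$ in its state. An action at $q$ has a *lift* at every $(q,\mathbf w)$.

**Definition 2.** An EC $E$ is *$S$-stable* if it is the projection of a finite EC $\hat E$ of the $S$-unfolding.

Every EC is $\emptyset$-stable. Stability is a recurrent version of the objective in the bounding games of [14].

**Lemma 3.** If every action of $B$ lies in an $S$-stable EC contained in $B$, then $B$ is trim and its MECs are $S$-stable.

*Proof.* Translates of finite ECs of the unfolding are finite ECs. Two $S$-stable ECs with a common state therefore have lifts with a common state, and their union is $S$-stable. Each MEC of $B$ is a connected union of $S$-stable ECs. ∎

For an $S$-stable $E$, fix $\hat E$ and a lift $\hat q$ in $\hat E$ of each state $q$ of $E$. A *trip* from $q$ to $q'$ plays the actions of $\hat E$ uniformly at random, from $\hat q$ until it reaches $\hat q'$. Its length has an exponential tail. Along consecutive trips, the effect on $S$ stays bounded by a constant, and it is zero whenever a trip ends in the original state.

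A *routine* is a strategy with a stopping rule such that the length has an exponential tail and the effect of every prefix on $S$ is bounded by a constant. An *$S$-loop at $q$* is a routine from $q$ to $q$ whose effect on $S$ is always zero.

The next lemma turns zero drift into certain confinement, at negligible cost to the other counters.

**Lemma 4.** Let $E$ be $S$-stable, $q$ a state of $E$, and $\mathbf x$ a flow on $E$ with $\Delta(\mathbf x)|_S=0$. There are $S$-loops $\lambda_1,\lambda_2,\dots$ at $q$ in $E$ such that $\lambda_m$ has expected effect $m\Delta(\mathbf x)+o(m)$.

The proof is in Appendix A.1.

### 4.2 Upper Bounds

A *frame* is a triple $(E,S,J)$, where $E$ is an EC and $S\subseteq J\subseteq\mathit{Cnt}$. Counters outside $J$ are ignored. For $N\ge4$, let $\tau_N$ be the first time at which

- a counter of $J$ is negative, or
- a counter of $S$ exceeds $\log_2\log_2N$, or
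- an action outside $E$ is chosen.

For a counter $o$, let $|o|_N$ be its supremum up to and including time $\tau_N$. For an action $o$, let $|o|_N$ be the number of its uses before $\tau_N$.

**Definition 5.** A counter or action $o$ is *$k$-bounded* in $(E,S,J)$ if there is $g\in\mathcal G_k$ such that $\mathbb P[|o|_N>g(N)]\le1/N$ for all $N\ge4$, all strategies, and all initial configurations whose $J$-counters lie in $[0,N]$.

Since $|o|_N$ is monotone in $N$, it suffices to prove a bound $O(1/N)$.

A *level-$k$ derivation* transforms pairs $(B,D)$ with $B\subseteq E$ and $S\subseteq D\subseteq J$, starting from $(E,S)$. A counter is *$k$-derivable* if some derivation puts it into $D$. The first rule is available at every level.

- **(Stab)** Remove from $B$ an action that lies in no $D^*$-stable EC contained in $B$. Here $D^*=S$ if $k=2$, and $D^*=D$ if $k\ge3$.

The other rules require $B$ to be trim, with MECs $E_1,\dots,E_r$ (possibly $r=0$).

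- **(Var)**, for $k=2$. Remove an action $a\in E_i$ if some rank uses only counters of $D$, is non-increasing on $E_i$, and is changed by an outcome of $a$.
- **(Rank)**, for $k=2$. Let $\mathbf y\in\mathbb Q_{\ge0}^{J\setminus D}$. Suppose that for each $i$, some rank $\rho_i$ uses only counters of $J$, has coefficients $\mathbf y$ on $J\setminus D$, and is non-increasing on $E_i$. Add the support of $\mathbf y$ to $D$.
- **(Iter)**, for $k\ge3$. Let $D\subseteq J'\subseteq J$. If every counter of $J'$ is $(k-1)$-derivable in every frame $(E_i,D,J')$, replace $D$ by $J'$.

Coefficients on $D$ may have either sign. A derived pair is *saturated* if no rule changes it.

**Lemma 6.** In every frame, all $k$-derivable counters are $k$-bounded.

*Proof.* We use induction on $k$ and on the derivation. The invariant is that the counters of $D$ and the actions of $E\setminus B$ are $k$-bounded. It holds for $(E,S)$.

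Let $G=g(N)\ge N$ be a common bound for the current pair. Call a step *foreign* if its action is in $E\setminus B$. Stop at $\tau_N$, or earlier if a counter of $D$ exceeds $G$ or the $(G+1)$-st foreign action is chosen. Stopping earlier has probability $O(1/N)$, so it suffices to analyze the stopped run. The foreign steps split it into at most $G+1$ *segments*. If $B$ is trim, each nonempty segment stays in one $E_i$.

*(Stab).* Let $m=\log_2\log_2N$ if $k=2$, and $m=G$ otherwise. Each segment is a run of a finite part of the $D^*$-unfolding, restricted to $B$, with $s=O(m^{|\mathit{Cnt}|})$ states. No lift of the removed action lies in an EC of this part. By Fact B, its expected number of uses is at most $(G+1)2^{O(s)}$. This is polynomial in $N$ if $k=2$, and belongs to $\mathcal G_k$ if $k\ge3$. Apply Markov's inequality.

*(Var).* The rank satisfies $|\rho|\le R$ throughout, for some $R=O(G)$. Put $\psi=(R-\rho)^2\in[0,4R^2]$. If a step in $E_i$ changes $\rho$ by $\delta$, the expected change of $\psi$ is
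$$-2(R-\rho)\,\mathbb E\delta+\mathbb E\delta^2\ \ge\ \mathbb E\delta^2 .$$
This is nonnegative, and for the action $a$ it is at least a positive constant. By optional stopping, $a$ is used $O(G^2)$ times per segment in expectation. Apply Markov's inequality.

*(Rank).* Let $\rho$ equal $\rho_i$ on the states of $E_i$, and $\mathbf y\cdot\mathbf v|_{J\setminus D}$ elsewhere. Throughout the stopped run, $\rho=\mathbf y\cdot\mathbf v|_{J\setminus D}+O(G)$. Steps in $B$ do not increase $\rho$ in expectation, and a foreign step changes it by $O(G)$. Let $f$ count the foreign steps so far. For a large constant $C$, the process $\rho+CG(G+1-f)$ is a nonnegative supermartingale with initial value $O(G^2)$. With probability at least $1-1/N$ it stays $O(NG^2)$. All counters of $J$ are at least $-U$, so each counter in the support of $\mathbf y$ stays $O(NG^2)$.

*(Iter).* By induction, there is a common monotone bound $h\in\mathcal G_{k-1}$, with $h(x)\ge2x$, for all counters of $J'$ in all frames $(E_i,D,J')$. Put
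$$N_0=2^{2^G},\qquad N_{j+1}=h(N_j)+U .$$
Suppose that segment $j\ge0$ starts with all $J'$-counters at most $N_j$. Since $G\le\log_2\log_2N_j$, the segment ends no later than the time $\tau_{N_j}$ of its frame. Except with conditional probability $|J'|/N_j$, the $J'$-counters stay at most $N_{j+1}$ during the segment and the following foreign step. The errors sum to $O(1/N)$, and $N\mapsto N_{G+1}$ is in $\mathcal G_k$. ∎

### 4.3 Lower Bounds

**Definition 7.** Let $3\le\ell\le\infty$. A counter $c\in J\setminus S$ is *$\ell$-pumpable* in $(E,S,J)$ if there is $K$ with the following property. For every state $q$ of $E$ and all integers $N\ge K$ and $Y$ with $N\le Y\le F_\ell(\lfloor N/K\rfloor)$, some strategy in $E$ starts at $q$ and stops within $KY$ steps such that, with probability at least $1-e^{-N/K}$,

- it stops at $q$, with effect at least $Y$ on $c$ and effect zero on $S$;
- every prefix has effect in $[-K,K]$ on $S$ and at least $-N$ on $J\setminus S$.

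We call this strategy a *pump* with *budget* $N$ and *target* $Y$.

Increasing $K$ weakens all requirements. In particular, it suffices that success is overwhelming in $N$, uniformly in $Y$. A $(k+1)$-pumpable counter is not $k$-bounded: start with $K$ in the counters of $S$ and a large $N$ in the others.

**Lemma 8.** Let $B$ be trim, with MECs $E_1,\dots,E_r$. If (Rank) adds no counter to $(B,D)$, there are flows $\mathbf x_i$ on $E_i$ such that $\Delta(\mathbf x_i)|_D=0$ for all $i$, and $\sum_i\Delta(\mathbf x_i)$ is positive on every counter of $J\setminus D$.

*Proof.* The drifts of the flows on $E_i$ form a rational polyhedral cone $C_i$. Suppose that the system $\mathbf w_i\in C_i$, $\mathbf w_i|_D=0$, $\sum_i\mathbf w_i|_{J\setminus D}\ge\mathbf 1$ is infeasible. Farkas' lemma gives a rational nonzero $\mathbf y\ge0$ and rational $\mathbf y_i$ with $\mathbf y\cdot\mathbf w|_{J\setminus D}+\mathbf y_i\cdot\mathbf w|_D\le0$ for all $\mathbf w\in C_i$. By Fact A, (Rank) adds a counter. ∎

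**Lemma 9.** Let $E$ be $S$-stable and $S\subsetneq J$. Suppose that some flow on $E$ has drift zero on $S$ and positive on $J\setminus S$. Then all counters of $J\setminus S$ are $\infty$-pumpable. Moreover, some strategy keeps the effect on $J$ at least $-N$ forever, with probability overwhelming in $N$.

*Proof.* Lemma 4 gives an $S$-loop with expected effect at least $2$ on every counter of $J\setminus S$. Repeat it. By Fact C(1) and a union bound over $m$, the following event is overwhelming in $N$. For all $m\ge0$, the first $m$ loops have length $O(m+N)$ and effect at least $m-N/2$ on $J\setminus S$, and the next loop has length at most $(m+N/2)/U$. On this event, no prefix has effect below $-N$. To reach a target $Y\ge N$, stop after $2Y$ loops. ∎

The base of the induction separates polynomial from exponential growth. For $S=\emptyset$, such a separation is due to [2, 3]. We need it with the counters of $S$ confined to a constant range.

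**Lemma 10.** If $E$ is $S$-stable and $(B,D)$ is saturated at level $2$, then all counters of $J\setminus D$ are $3$-pumpable.

The proof is in Appendix A.2. The next lemma combines pumps, each of which ignores the counters pumped before it.

**Lemma 11.** Let $c_1,\dots,c_h\in J\setminus S$ be distinct, and let $c_j$ be $\ell$-pumpable in a frame $(E^j,S,J\setminus\{c_1,\dots,c_{j-1}\})$. There is $K$ such that, whenever $K\le X\le Y\le F_\ell(\lfloor X/K\rfloor)$, the $h$ pumps have parameters with the following property. When they are run in order, their total length is at most $KY$, and the probability that one fails is at most $e^{-X/K}$. If none fails, their cumulative effect never drops below $-X$ on $J\setminus S$, and ends at least $Y$ on every $c_j$. Steps between the pumps are not counted.

*Proof.* Let $K_0$ be a common constant for the pumps, and $L=4hUK_0$. Give pump $j$ the budget $\lfloor X/h\rfloor$ and the target $Y_j=L^{h-j+1}Y$. For large $K$ these parameters are allowed, since $F_\ell(x+1)\ge2F_\ell(x)$, and the bounds on length and probability hold.

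As long as a counter belongs to the frames of the pumps, it loses at most $X$ in total. After pump $j$, the effect on $c_j$ is at least $Y_j-X$. The later pumps subtract at most $UK_0\sum_{i>j}Y_i\le Y_j/4$. This leaves at least $3Y_j/4-X\ge Y$. ∎

**Theorem 12.** Let $E$ be $S$-stable, $k\ge2$, and $(B,D)$ saturated at level $k$ in $(E,S,J)$. Then the counters of $D$ are $k$-bounded, and those of $J\setminus D$ are $(k+1)$-pumpable. If $k>|J\setminus S|$, the latter are $\infty$-pumpable.

*Proof.* Boundedness is Lemma 6. We prove the rest by induction on $k$, assuming $D\ne J$.

*Pumping to $F_{k+1}$.* For $k=2$, use Lemma 10. Let $k\ge3$. By (Stab) and Lemma 3, $B$ is trim and its MECs are $D$-stable.

We enumerate $J\setminus D$ as $c_1,\dots,c_h$. Suppose that $J'=J\setminus\{c_1,\dots,c_{j-1}\}$ differs from $D$. Since (Iter) does not apply to $J'$, some $c_j\in J'\setminus D$ is not $(k-1)$-derivable in $(E^j,D,J')$ for some MEC $E^j$ of $B$. By induction, $c_j$ is $k$-pumpable in that frame.

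Apply Lemma 11 with $D$ in place of $S$, and let $K_1\ge2$ be its constant. Put $\varphi(X)=F_k(\lfloor X/K_1\rfloor)$. For large $X$ we have $\varphi(X)\ge K_1X$, and hence $\varphi(\varphi(X))\ge F_k(X)$. Given $K\le N\le Y\le F_{k+1}(\lfloor N/K\rfloor)$, define
$$X_0=\lfloor N/2\rfloor,\qquad X_{j+1}=\min(\varphi(X_j),2Y).$$
Round $j$ runs the pumps of Lemma 11 for the pair $(X_j,X_{j+1})$, reaching each $E^i$ by a trip in $E$. After the round with $X_{j+1}=2Y$, a last trip returns to the initial state.

There are at most $2\lfloor N/K\rfloor+1$ rounds, hence $O(N/K)$ trips. The $X_j$ at least double until the last round. So for large $K$, the event that all pumps succeed and the trips take at most $N/(2U)$ steps is overwhelming in $N$. On this event:

- The total length is $O(Y)$, and the trips change each counter by at most $N/2$.
- On $J\setminus D$, the cumulative effect of the pumps is at least $-N/2$ during round $0$. It is at least $X_j$ at the start of round $j\ge1$, so it stays nonnegative from then on. It ends at least $2Y$.
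- On $D$, each pump has effect zero and bounded prefixes. On $S$, the trips have bounded prefixes and total effect zero.

This verifies Definition 7. If the $c_j$ are $\infty$-pumpable in their frames, we may take $\varphi=\infty$, and one round reaches any $Y$.

*Unbounded pumping.* Let $k>|J\setminus S|$. If (Rank) adds no counter to the initial pair $(E,S)$, Lemmas 8 and 9 give the claim. Otherwise, some counter of $J\setminus S$ is $2$-bounded. It is not $(k+1)$-pumpable, so it lies in $D$. Thus $S\subsetneq D\subsetneq J$, which gives $k\ge3$ and $k-1>|J\setminus D|$. By induction, all $c_j$ are $\infty$-pumpable in their frames, and the single round above applies. ∎

### 4.4 From End Components to Types

*Proof of Theorem 1.* If $\mathcal F$ is $\mathcal L$ or $\mathcal T[t]$, add a *step counter* $c$, incremented by all transitions or by $t$, respectively. Then $\mathcal F-1\le\mathcal C[c]-n\le\mathcal F$. So we analyze $\mathcal C[c]$ with at most $d+1$ counters.

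Let $\beta=M_1,\dots,M_r$. For a given $k$, put $J_0=\mathit{Cnt}$, and let $J_i$ be the set of $k$-derivable counters in $(M_i,\emptyset,J_{i-1})$. Define $\ell$ as the least $k\in\{2,\dots,d+2\}$ with $c\in J_r$, or $\infty$ if there is none. Rules (Var) and (Rank) are checked by linear programming, and (Stab) by Lemma 16 below. Hence $\ell$ is computable.

*(U).* Take $k=\ell$ and $N\ge4$. By Fact B, there are at most $N$ transient steps, except with probability $O(1/N)$. Let $g_i\in\mathcal G_k$, with $g_i(x)\ge x$, bound the counters of $J_i$ in $(M_i,\emptyset,J_{i-1})$. Put $N_1=N+UN$ and $N_{i+1}=g_i(N_i)+UN$.

Suppose that sojourn $i$ starts in $M_i$, before termination, with all $J_{i-1}$-counters at most $N_i$. Except with probability $O(1/N)$, the $J_i$-counters stay at most $N_{i+1}$ until termination or the next sojourn. Since $c$ belongs to every $J_i$, we get $\mathbb P[\mathcal C[c]>N_{r+1}\text{ and }\mathit{mecs}=\beta]=O(1/N)$. Replacing $N$ by a constant multiple gives (U).

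*(L).* Take $k=\ell-1$, or $k=d+2$ if $\ell=\infty$. Then $c\notin J_r$. By Theorem 12, the counters of $J_{i-1}\setminus J_i$ are $\ell$-pumpable in $(M_i,\emptyset,J_{i-1})$. List the counters outside $J_r$ in order of increasing $i$. For large $K$, Lemma 11 applies to this list with budget $\lfloor n/2\rfloor$ and target $Y+n$.

The strategy starts in $M_1$. As long as the sojourns agree with $\beta$, it begins sojourn $i$ by running the pumps belonging to $M_i$. If $i<r$, it then chooses actions uniformly at random until the next sojourn begins. If $i=r$, it stays in $M_r$ forever.

Since $\beta$ is a type, each random phase leads to the next MEC of $\beta$ with probability bounded below by a constant, and its length has an exponential tail. So $\mathbb P[\mathit{mecs}=\beta]=\Omega(1)$. The probability that a pump fails, or that the random phases take more than $n/(2U)$ steps, is $O(e^{-\Omega(n)})$. Every other computation of type $\beta$ has $\mathcal C[c]\ge Y+n$. ∎

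Let $\mathrm{lev}(\mathcal A)$ be the largest level of $\mathcal L$ over the types of length one. It gives a bound that does not mention types.

**Corollary 13.** If $k=\mathrm{lev}(\mathcal A)$ is finite, then for every $\delta>0$ there is $g\in\mathcal G_k$ with $\mathbb P^\sigma_{p\mathbf n}[\mathcal L>g(n)]\le\delta$ for all $p,\sigma,n$.

*Proof.* The step counter is $k$-bounded in $(M,\emptyset,\mathit{Cnt})$ for every MEC $M$. Hence all counters are. The proof of (U) therefore applies to every type, with all $J_i=\mathit{Cnt}$. By Fact B, a fixed finite set of types has probability at least $1-\delta/2$ under every strategy. Apply (U) to these types, with $N$ a large multiple of $n$. ∎

### 4.5 Tight Polynomial Estimates

Ajdarów and Kučera [1] conjectured that a type with a polynomial upper estimate has a tight estimate. They also conjectured that their linear/quadratic dichotomy holds for all VASS MDPs. We derive both statements from the following consequence of the main theorem of the preprint [2].

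> For a counter $c$ of a strongly connected VASS MDP, either every polynomial is a lower estimate of $\mathcal C[c]$, or $n^e$ is a tight estimate for an integer $e\ge1$ computable in polynomial time.

**Theorem 14.** Let $\mathcal F$ be $\mathcal L$, $\mathcal C[c]$, or $\mathcal T[t]$ with $t$ in a MEC of $\beta$. If $\mathcal F$ has level $2$ for $\beta$, then $n^e$ is a tight estimate for an integer $e\ge1$, computable in time polynomial in the sizes of $\mathcal A$ and $\beta$.

The proof is in Appendix A.3. The excluded transitions are degenerate. On computations of type $\beta$ they occur only in transient steps, whose expected number is constant.

## 5 Deciding Levels and Almost-Sure Termination

We say that $\mathcal A$ *terminates almost surely* if $\mathbb P^\sigma_{p\mathbf v}[\mathcal L<\infty]=1$ for all $p$, $\mathbf v$, and $\sigma$.

**Theorem 15.**

1. Given $\mathcal A,\beta,\mathcal F$, deciding whether the level is at most $k$ is in P for $k=2$, and NP-complete for every fixed $k\ge3$.
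2. $\mathcal A$ terminates almost surely iff $\mathrm{lev}(\mathcal A)\le d+2$. This property is NP-complete.

Both hardness results hold for strongly connected VASS MDPs.

The one test that goes beyond linear programming is stability.

**Lemma 16.** Given $B$, $S$, and an action $a$, deciding that $a$ lies in no $S$-stable EC contained in $B$ is in NP.

The proof is in Appendix B.

*Proof of Theorem 15. Upper bounds in (1).* For $k=2$ and $S=\emptyset$, rule (Stab) is the usual MEC decomposition, and the other rules are linear programs. A derivation has at most $|T|+d+1$ steps that change the pair. By Theorem 12, every saturated pair gives the same $D$.

For $k\ge3$, guess $k'\le k$ and sets $\mathit{Cnt}=J_0\supseteq\dots\supseteq J_r\ni c$. Guess also a level-$k'$ derivation of each counter of $J_i$ in $(M_i,\emptyset,J_{i-1})$. The proof of (U) works for any such sets. Each use of (Stab) has a short certificate by Lemma 16. Each use of (Iter) needs polynomially many derivations of the next lower level. For fixed $k$, the total size is polynomial.

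*The equivalence in (2).* A finite level implies almost-sure termination by Corollary 13. If the level is infinite, (L) gives $p$, $n$, and $\kappa>0$ such that the sets $\{\sigma:\mathbb P^\sigma_{p\mathbf n}[\mathcal L\ge Y]\ge\kappa\}$ are nonempty for all $Y$. They are nested closed subsets of the compact space of behavioral strategies. A strategy in their intersection has $\mathbb P[\mathcal L=\infty]\ge\kappa$.

*Membership in NP in (2).* Start with the pairs $(M,\emptyset)$, one for each MEC $M$. Apply the following operations to pairs $(E,D)$.

- If a rank is non-increasing on $E$ and has nonnegative coefficients outside $D$, add the counters with positive coefficients to $D$.
- If $a\in E$ lies in no $D$-stable EC contained in $E$, replace the pair by the pairs $(E',D)$, where $E'$ ranges over the MECs of $E\setminus\{a\}$.

The ECs remain disjoint, so at most $(d+1)|T|$ operations change anything.

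We claim that almost every non-terminating computation has a current pair $(E,D)$ such that it eventually uses only $E$ and keeps the counters of $D$ bounded. Initially this is Fact B. For the first operation, fix $i$ and $m$. Follow the rank from time $i$ until termination, an action outside $E$, or a value above $m$ in $D$. This is a supermartingale bounded below, so it is almost surely bounded, and hence so are the added counters. Take the union over $i$ and $m$. For the second operation, apply Fact B to the finite parts of the $D$-unfolding: the actions used infinitely often form a $D$-stable EC, which avoids $a$.

So if all pairs can be eliminated, $\mathcal A$ terminates almost surely. Conversely, suppose that no operation changes some remaining pair $(E,D)$. Then $E$ is $D$-stable by Lemma 3. If $D=\mathit{Cnt}$, playing in $\hat E$ avoids termination for large $n$. Otherwise, Lemmas 8 and 9 give non-termination with probability overwhelming in $n$. An eliminating sequence, with the certificates of Lemma 16, is thus an NP certificate.

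*Hardness.* We use the encoding of [9], under which a computation becomes the random walk for satisfiability [19]. Given a 3-CNF formula with $m$ variables, take one counter per literal. A nondeterministic state chooses a clause. The probabilistic state of that clause draws one of its literals uniformly, increments its counter, decrements the complementary counter, and returns.

If the formula is unsatisfiable, a strategy can maintain an assignment, always choose a falsified clause, and flip the drawn variable. Every counter stays within $1$ of its initial value, so $\mathcal L=\infty$ for $n\ge1$.

If it is satisfiable, fix a satisfying assignment. Before termination, the counters of the false literals sum to at most $2mn$. Each draw yields a true literal with probability at least $1/3$, and such a draw decreases this sum. Any $2mn+1$ consecutive true draws force termination. So $\mathcal L_{\exp}(n)=2^{O(n)}$, and the level is at most $3$. ∎

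### 5.1 A Note about Stochastic Games

In a *stochastic VASS game*, the nondeterministic states are divided between Demon, who prolongs the computation, and Angel, who shortens it. A *positional* strategy $\pi$ of Angel fixes one transition in each of her states. It leaves a VASS MDP $\mathcal A_\pi$. The following extends the game result of [17].

**Theorem 17.** For every stochastic VASS game and every $k\ge2$, exactly one of the following holds.

1. $\mathrm{lev}(\mathcal A_\pi)\le k$ for some positional $\pi$.
2. There are $p$ and $K$ such that, for all $n\ge K$ and $Y\le F_{k+1}(\lfloor n/K\rfloor)$, Demon can ensure $\mathcal L\ge Y$ from $p\mathbf n$ with probability at least $1-e^{-n/K}$ against all strategies of Angel.

If $k\ge d+2$, the restriction on $Y$ can be dropped. For fixed $k\ge3$, deciding (1) is NP-complete.

*Proof.* The cases exclude each other by Corollary 13, and the complexity follows from Theorem 15. Call a nonempty set $W$ of states a *dominion* if (2) holds for every $p\in W$ by strategies that keep the play in $W$. We show that a dominion exists when (1) fails, by the usual induction on Angel's transitions [16].

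If Angel has no choice, a MEC of level above $k$ is a dominion by Theorem 12. Otherwise, split the transitions at one of her states $p$ into two nonempty parts. Condition (1) fails in both resulting games, so they have dominions $W_1$ and $W_2$. If $p\notin W_i$, then $W_i$ is a dominion of the original game.

If $p\in W_1\cap W_2$, then $W_1\cup W_2$ is a dominion. From $q\in W_1$, say, Demon simulates a play of the first game from $q$ and a play of the second from $p$, both with initial values $\lfloor n/2\rfloor$. When Angel chooses a transition at $p$, he resumes the play to which it belongs. The actual counters dominate the sums of the simulated ones. So termination in fewer than $Y$ steps forces the same in one simulated play. A union bound and a larger $K$ finish the proof. ∎

## 6 Undecidability of Expected Termination Time

Expectations are sensitive to rare runs that estimates ignore. The next theorem shows that these runs can encode arbitrary computations.

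**Theorem 18.**

1. It is undecidable whether a six-dimensional VASS MDP has $\mathcal L_{\exp}\in O(n)$. This holds even if $n$ is a tight estimate of $\mathcal L$ for every type, and the only alternative is $\mathcal L_{\exp}(n)=\infty$ for all large $n$.
2. It is undecidable whether a strongly connected, almost surely terminating, seven-dimensional VASS MDP has $\mathcal L_{\exp}(n)<\infty$ for all $n$.

An *affine system* is a nonempty finite family of closed rectangles $R_i\subseteq[0,1]^2$ with rational corners, and rational affine maps $f_i:R_i\to[0,1]^2$. An *orbit* is a sequence $z_0,z_1,\dots$ with $z_j\in R_{i_j}$ and $z_{j+1}=f_{i_j}(z_j)$ in each step. The system is *immortal* if it has an infinite orbit.

**Lemma 19.** Immortality of affine systems is undecidable.

This is a known consequence of Hooper's theorem [13]; see [6, 15]. Appendix C recalls the reduction.

*Proof of Theorem 18.* Given an affine system, define $h(x,y)=H\cdot(x,y,2-x-y)$. The positive integer $H$ is chosen so that $h(w)$ and $h(f_i(w))$ are integral for all corners $w$ of each $R_i$. The map $h$ is affine and injective, and its values on $[0,1]^2$ are nonnegative with sum $2H$.

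The VASS MDP has two banks $\mathbf a,\mathbf b$ of three counters each. Its only probabilistic state is $\mathit{coin}$. A *round* follows the transitions $s\to s_i\to s'\to\mathit{coin}$, which have zero updates, for an index $i$ chosen by the strategy. The other transitions are as follows.

- For each corner $w$ of $R_i$, a self-loop at $s_i$ subtracts $h(w)$ from $\mathbf a$ and adds $2h(f_i(w))$ to $\mathbf b$.
- Three self-loops at $s'$ move one unit from a counter of $\mathbf b$ to the corresponding counter of $\mathbf a$.
- With probability $1/2$, $\mathit{coin}$ returns to $s$ and adds a *bonus* $16H$ to each counter of $\mathbf a$. Otherwise it enters a sink, whose self-loop decrements all counters.

The *mass* is the sum of the six counters. Suppose that a round starts with mass $m$ and does not terminate. Its loops at $s_i$ remove some amount $u\le m$ from $\mathbf a$ and add $2u$ to $\mathbf b$. The next round therefore starts with mass at most $m+u+48H\le2m+48H$.

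Every round, including a possible visit to the sink, takes $O(m+1)$ steps before it ends or terminates. The MECs are the single states with self-loops, so a type bounds the number of rounds. Hence $n$ is a tight estimate of $\mathcal L$ for every type.

*The immortal case.* Fix an infinite orbit and $n\ge2H$. We maintain $\mathbf a\ge2^jh(z_j)$ at the start of round $j\ge0$. Write $z_j=\sum_w\theta_ww$ as a convex combination of the corners of $R_{i_j}$. Run the loop of each corner $w$ exactly $\lfloor2^j\theta_w\rfloor$ times.

This consumes at most $2^jh(z_j)$. It produces $2^{j+1}h(z_{j+1})$, up to a loss of at most $16H$ per counter. Move everything back to $\mathbf a$. The bonus restores the invariant. Round $j$ is reached with probability $2^{-j}$ and takes at least $2^j-4$ steps, so the expected termination time is infinite.

*The mortal case.* By compactness, there is $r$ such that no orbit has $r$ steps. We claim that for some $\varepsilon>0$ and $C$, any $r$ consecutive non-terminating rounds turn mass $m$ into mass at most
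$$(1-\varepsilon)2^rm+C,$$
even if some bonuses are omitted.

Otherwise, there is a sequence of such blocks in which $m\to\infty$ and the ratio of final to initial mass tends to $2^r$. Divide all counter values and loop counts by $m$, and pass to a convergent subsequence with fixed indices $i$. In the limit, the bonuses vanish and every round exactly doubles the mass. Thus each round starts with $\mathbf b=0$ and consumes all of $\mathbf a$.

Each round therefore starts with $\mathbf a=\kappa h(z)$ for some $\kappa>0$ and $z\in R_i$, and produces $2\kappa h(f_i(z))$. The following round, if any, again has $\mathbf b=0$, so it starts with $\mathbf a=2\kappa h(f_i(z))$. The points $z$ form an orbit with $r$ steps, a contradiction.

By the claim, the mass in round $j$ is $O(\gamma^jn)$ for some $\gamma<2$, under every strategy and from every state. Hence $\mathcal L_{\exp}(n)\le\sum_j2^{-j}\,O(\gamma^jn)=O(n)$. This proves (1).

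For (2), delete the sink, and let the second outcome of $\mathit{coin}$ return to $s$ while decrementing a seventh counter. The result is strongly connected and terminates almost surely. The immortal case is unchanged. In the mortal case, round $j$ is reached before termination only if at most $n$ of the first $j$ tosses decrement the new counter. This has probability at most $(j+1)^n2^{-j}$, and $\sum_j(j+1)^n(\gamma/2)^j$ converges. ∎

## 7 Conclusions

The high-probability behavior of VASS MDPs has an effective classification covering all dimensions, all control graphs, and all growth rates. The levels are the same as for VASS, but recognizing them becomes NP-complete above polynomial growth. Expected termination time admits no such classification, even at the linear level. This gives an algorithmic reason to work with the estimates of [1].

As in [17], a level does not determine the growth rate within its class. For example, level $3$ contains both $2^n$ and $2^{2^n}$, and separating them is a natural next step. We also leave open the complexity of deciding level at most $k$ when $k$ is part of the input.

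## References

1. M. Ajdarów, A. Kučera. Asymptotic complexity estimates for probabilistic programs and their VASS abstractions. CONCUR 2023. arXiv:2307.04707.
2. M. Ajdarów. Efficient analysis of polynomial asymptotic estimates for VASS MDPs. arXiv:2503.05006, 2025.
3. M. Ajdarów. Polynomial VASS MDPs. arXiv:2611.04082, 2026.
4. M. Ajdarów, A. Kučera. Deciding polynomial termination complexity for VASS programs. CONCUR 2021.
5. C. Baier, J.-P. Katoen. *Principles of Model Checking*. MIT Press, 2008.
6. V. Blondel, O. Bournez, P. Koiran, C. Papadimitriou, J. Tsitsiklis. Deciding stability and mortality of piecewise affine dynamical systems. *Theoret. Comput. Sci.* 255, 2001.
7. T. Brázdil, K. Chatterjee, A. Kučera, P. Novotný, D. Velan. Deciding fast termination for probabilistic VASS with nondeterminism. ATVA 2019. arXiv:1907.11010.
8. T. Brázdil, K. Chatterjee, A. Kučera, P. Novotný, D. Velan, F. Zuleger. Efficient algorithms for asymptotic bounds on termination time in VASS. LICS 2018.
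9. K. Chatterjee, L. Doyen, T. Henzinger, J.-F. Raskin. Generalized mean-payoff and energy games. FSTTCS 2010.
10. K. Chatterjee, M. Jurdziński, T. Henzinger. Simple stochastic parity games. CSL 2003.
11. K. Chatterjee, M. Randour, J.-F. Raskin. Strategy synthesis for multi-dimensional quantitative objectives. *Acta Inform.* 51, 2014.
12. B. Hajek. Hitting-time and occupation-time bounds implied by drift analysis with applications. *Adv. Appl. Probab.* 14, 1982.
13. P. Hooper. The undecidability of the Turing machine immortality problem. *J. Symbolic Logic* 31, 1966.
14. M. Jurdziński, R. Lazić, S. Schmitz. Fixed-dimensional energy games are in pseudo-polynomial time. ICALP 2015.
15. J. Kari. On the undecidability of the tiling problem. SOFSEM 2008.
16. E. Kopczyński. Half-positional determinacy of infinite games. ICALP 2006.
17. A. Kučera, J. Leroux, D. Velan. Efficient analysis of VASS termination complexity. LICS 2020.
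18. J. Leroux. Polynomial vector addition systems with states. ICALP 2018.
19. U. Schöning. A probabilistic algorithm for k-SAT and constraint satisfaction problems. FOCS 1999.
20. M. Sinn, F. Zuleger, H. Veith. A simple and scalable static analysis for bound analysis and amortized complexity analysis. CAV 2014.
21. F. Zuleger. The polynomial complexity of vector addition systems with states. FoSSaCS 2020.

## A Proofs for Section 4

### A.1 Proof of Lemma 4

*Undoing an effect.* Every transition $(p,\mathbf u,p')$ of $E$ has a lift in $\hat E$. Playing randomly in $\hat E$ from the target of this lift to its source is a routine from $p'$ to $p$, with effect exactly $-\mathbf u|_S$ on $S$. Hence every path of $E$ can be undone by a routine.

It follows that the $S$-effects of the paths of $E$ from $q$ to $q$ form a subgroup $\Lambda$ of $\mathbb Z^S$. Fix a basis of $\Lambda$, and routines from $q$ to $q$ realizing each basis vector and its negative. Every $\mathbf u\in\Lambda$ has coefficients $O(\|\mathbf u\|)$ in this basis. So $\mathbf u$ can be cancelled by a routine of expected length $O(\|\mathbf u\|)$.

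*Following the flow.* The support of $\mathbf x$ is trim, and the restrictions $\mathbf x_j$ of $\mathbf x$ to its MECs are flows. Choosing actions in proportion to $\mathbf x_j$ gives an irreducible Markov chain in which action $a$ has long-run frequency $\mathbf x_j(a)/\|\mathbf x_j\|_1$.

Starting from $q$, make a trip to each of these MECs in turn, and run its chain for $\lfloor m\|\mathbf x_j\|_1\rfloor$ steps. Then make a trip back to $q$. By the ergodic theorem, the total effect $\mathbf w$ satisfies $\mathbb E\|\mathbf w-m\Delta(\mathbf x)\|=o(m)$.

Its restriction $\mathbf u=\mathbf w|_S$ lies in $\Lambda$, is surely $O(m)$, and has $\mathbb E\|\mathbf u\|=o(m)$. Cancel $\mathbf u$ as above. This changes the expected effect by $o(m)$. For fixed $m$, we have concatenated a bounded number of routines from a finite family. The result is an $S$-loop. ∎

### A.2 Proof of Lemma 10

Assume $D\neq J$. By (Stab) and Lemma 3, $B$ is trim and its MECs $E_1,\dots,E_r$ are $S$-stable. Take the flows $\mathbf x_i$ of Lemma 8, whose existence implies $r\ge1$. Fix a state $q_i$ of each $E_i$.

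*Every fluctuation can be countered by a drift.* Let $V_i\subseteq\mathbb R^D$ be the span of the $D$-effects of the cycles of $E_i$. A flow decomposes into cycles, so the $D$-drifts of flows on $E_i$ form a rational polyhedral cone inside $V_i$.

This cone is all of $V_i$. Otherwise, some rational $\mathbf y$ is nonpositive on the cone and does not vanish on $V_i$. Fact A extends $\mathbf y$ to a rank that is non-increasing on $E_i$. Some cycle, and hence some transition, changes this rank. Then (Var) applies, contrary to saturation.

*Steering loops.* Let $W_i=\{\mathbf w\in V_i:\mathbf w|_S=0\}$. It contains the $D$-effect of every $S$-loop at $q_i$ in $E_i$. Fix a basis $(\mathbf b_{ij})_j$ of $W_i$, with coordinate functions $\xi_{ij}$. For each sign vector $\mathbf s$, choose a flow $\mathbf x_{i,\mathbf s}$ with $D$-drift $\sum_j\mathbf s(j)\mathbf b_{ij}$. If $W_i=0$, there is a single, empty sign vector.

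Apply Lemma 4 to $\mathbf x_i+\eta\,\mathbf x_{i,\mathbf s}$, first taking $\eta>0$ small and then $m$ large. We obtain finitely many $S$-loops $\lambda_{i,\mathbf s}$ at $q_i$ in $E_i$, whose expected effects $\boldsymbol\mu_{i,\mathbf s}$ satisfy
$$\mathbf s(j)\,\xi_{ij}(\boldsymbol\mu_{i,\mathbf s}|_D)>0\ \text{ for all }j,\qquad\sum_i\min_{\mathbf s}\boldsymbol\mu_{i,\mathbf s}(c)\ge2\ \text{ for all }c\in J\setminus D.$$

*The strategy.* Let $Z_i\in W_i$ be the total $D$-effect of all loops run so far at $q_i$. The next loop at $q_i$ uses $\mathbf s(j)=-1$ if $\xi_{ij}(Z_i)>0$, and $\mathbf s(j)=1$ otherwise.

A *round of size $m$* visits $q_1,\dots,q_r$ by trips in $E$ and runs $m$ loops at each. It *succeeds* if its loops have total length at most $Cm/U$ and total effect at least $m$ on every counter of $J\setminus D$. For a suitable constant $C\ge1$, success is overwhelming in $m$, conditionally on the past, by Fact C(1).

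Given $K\le N\le Y\le2^{\lfloor N/K\rfloor}$, put
$$X_0=\lfloor N/2\rfloor,\qquad m_j=\lfloor X_j/C\rfloor,\qquad X_{j+1}=X_j+m_j .$$
Play rounds of sizes $m_0,m_1,\dots$ until $X_j\ge2Y$. Then make a trip to the initial state. The $X_j$ grow geometrically, so there are $O(Y)$ loops and $O(\log Y)=O(N/K)$ trips.

*Analysis.* For large $K$, each of the following events is overwhelming in $N$.

- All rounds succeed.
- The trips take at most $N/(2U)$ steps in total. This follows from Fact C(1).
- Every loop has length at most $N/(4U)$, and $\|Z_i\|_\infty\le N/(4r)$ always holds. This follows from the exponential tails, Fact C(2), and a union bound over $O(2^{N/K})$ loops.

Assume all three. On $J\setminus D$, the loops before round $j$ have effect at least $X_j-X_0$, and those within round $j$ lose at most $Cm_j\le X_j$. So their cumulative effect is always at least $-N/2$. The same bound holds on $D$ by the third event. The trips cost at most another $N/2$.

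The final effect on $J\setminus D$ is at least $2Y-N\ge Y$, and the length is $O(Y)$. On $S$, all prefixes have bounded effect and the total effect is zero. ∎

### A.3 Proof of Theorem 14

It suffices to treat $\mathcal C[c]$. Indeed, a step counter differs from $\mathcal F$ by $n+O(1)$. Moreover, $n$ is always a lower estimate of $\mathcal F$, as shown by playing uniformly in the relevant MEC for a small linear number of steps. Let $d$ now include the step counter.

For $\beta=M_1,\dots,M_r$, we build a strongly connected VASS MDP $\mathcal A_\beta$ of polynomial size. Take a copy of each $M_i$, acting on its own *bank* of counters $(i,c')$, $c'\in\mathit{Cnt}$. In copy $i$, choose one state $p_i$ and redirect its incoming transitions to a new nondeterministic state $p_i'$. Add a nondeterministic hub, and zero transitions from $p_i'$ to $p_i$ and in both directions between $p_i'$ and the hub. Self-loops at the hub transfer one unit from $(i,c')$ to $(i+1,c')$.

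We show that polynomial upper and lower estimates of $\mathcal C[(r,c)]$ in $\mathcal A_\beta$ carry over to $\mathcal C[c]$ for $\beta$. The theorem then follows from the quoted result of [2], since level $2$ excludes its first alternative.

*Upper estimates.* Simulate a strategy of $\mathcal A$ from $\mathbf n$ in $\mathcal A_\beta$ from $(U+1)\mathbf n$. For sojourn $i$, walk to its first state in copy $i$ and imitate it. Then walk to the hub and transfer the simulated counter values to bank $i+1$. If $c$ reaches a prescribed value $Y$, go to the hub at once and transfer this value to bank $r$.

Except with probability $O(1/n)$, the walks and the transient steps number at most $n$, and the extra initial values pay for them. So $\mathbb P[\mathcal C[c]\ge Y\text{ and }\mathit{mecs}=\beta]$ in $\mathcal A$ is at most $\mathbb P[\mathcal C[(r,c)]\ge Y]+O(1/n)$ in $\mathcal A_\beta$.

*Lower estimates.* An *$i$-plan* prescribes an almost surely finite procedure inside each of the first $i$ sojourns. Between the procedures we use the random phases of Section 4.4. Thus $\beta$ has probability bounded below independently of the plan. A plan *fails to deliver* $\mathbf w$ if the sojourns begin with $M_1,\dots,M_i$, but at the end of procedure $i$ the computation has terminated or its counters do not dominate $\mathbf w$.

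**Claim.** For all $i\le r$ and $\delta,\delta',R>0$, there is $K$ with the following property. Let $n\ge1$ and $\mathbf w\in\mathbb N^d$. Suppose that for each $c'$, some strategy of $\mathcal A_\beta$ with initial values $n$ achieves $\mathcal C[(i,c')]\ge\mathbf w(c')$ with probability at least $\delta$. Then some $i$-plan with initial values $Kn$ fails to deliver $R(\mathbf w+\mathbf n)$ with probability at most $\delta'$.

We use induction on $i$. Truncate the $d$ strategies at a finite horizon, so that each still succeeds with probability at least $\delta/2$. Let $\Theta$ be the vector of amounts transferred from bank $i-1$ to bank $i$ before termination. Let $\mathbf w'(c')$ be the largest value that $\Theta(c')$ reaches with probability at least $\delta/(4d)$ under one of these strategies. For $i=1$, put $\Theta=\mathbf w'=0$.

For $i>1$, the vector $\mathbf w'$ satisfies the hypothesis for $i-1$ and $\delta/(4d)$. To see this, omit the transfers out of bank $i-1$ and simulate all later banks by private randomness.

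Each of the $d$ strategies succeeds with $\Theta\le\mathbf w'$ with probability at least $\delta/4$. Simulate everything except copy $i$ privately, and abort if the effect ceases to dominate $-\mathbf n-\mathbf w'$. This gives a *trial* in $M_i$ for each $c'$. A trial loses at most $\mathbf n+\mathbf w'+U\mathbf 1$. With probability at least $\delta/4$, it succeeds and has effect at least $\mathbf w(c')-n-\mathbf w'(c')$ on $c'$.

Repeat each trial $m$ times, walking to its initial state each time. For a constant $m$, every trial succeeds at least $R$ times, except with probability $\delta'/3$. The total effect of the trials is then at least $R\mathbf w-dm(\mathbf n+\mathbf w'+U\mathbf 1)$. Except with probability $\delta'/3$, the walks and the preceding random phase have length bounded by a constant.

It therefore suffices to start with $R'(\mathbf w'+\mathbf n)$ for a constant $R'$. The induction hypothesis delivers this with error $\delta'/3$. For $i=1$, the initial values supply it. This proves the claim.

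Let $n^e$ be a lower estimate in $\mathcal A_\beta$, and fix $\varepsilon>0$. By the claim, for every $\delta'>0$ and all large $n$, some plan with initial values $n$ brings $c$ to $\lfloor n/K\rfloor^{e(1-\varepsilon/2)}\ge n^{e(1-\varepsilon)}$ with error at most $\delta'$. Letting $\delta'$ tend to zero sufficiently slowly shows that $n^e$ is a lower estimate for $\beta$. ∎

## B Proofs for Section 5

*Proof of Lemma 16.* We use the following result [9, 11]. In a two-player game with integer weight vectors and a parity condition, it is in coNP to decide whether Player 1 can, for some initial credit, satisfy the parity condition while keeping all energy levels nonnegative.

We replace chance by the gadget of [10]. In a state, Player 1 chooses an action of $B$, and loses if there is none. Player 2 then either chooses the outcome or delegates this choice to Player 1. An outcome with update $\mathbf u$ has weight $(\mathbf u|_S,-\mathbf u|_S)$. The Büchi condition requires that, infinitely often, $a$ is played or Player 2 chooses the outcome. We show that Player 1 wins from some state iff $a$ lies in an $S$-stable EC contained in $B$.

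Given such an EC, Player 1 stays in its finite lift and follows shortest paths to a lift of $a$, which he plays on arrival. The energy levels stay bounded. If Player 2 eventually always delegates, $a$ is played infinitely often.

Conversely, take a winning strategy from $q$. Let $Z$ be the set of lifted actions occurring in its plays from $(q,\mathbf 0)$. The energy condition makes $Z$ finite. Since Player 2 can choose any outcome, all outcomes of actions in $Z$ lead to sources of actions in $Z$. A bottom strongly connected component of $Z$ is therefore a finite EC. Let Player 2 always delegate after a history reaching this component. The play stays there and must use $a$. ∎

## C Proofs for Section 6

*Proof of Lemma 19.* Hooper [13] proved that it is undecidable whether a Turing machine has an infinite run from some configuration, where arbitrary infinite tape contents are allowed.

Represent a configuration by two sequences: the state followed by the left part of the tape, and the scanned symbol followed by the right part. Number the states and symbols by $0,\dots,m-1$, put $b=2m$, and encode a sequence $s_1s_2\dots$ by $\sum_j2s_jb^{-j}$.

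A prefix $s_1\dots s_k$ corresponds to the closed interval $\sum_{j\le k}2s_jb^{-j}+[0,b^{-k}]$. These intervals are nested under extension and disjoint for fixed $k$. A step of the machine replaces bounded prefixes of both sequences. It is therefore a rational affine map on a product of two such intervals. These maps form an affine system, and every infinite run gives an infinite orbit.

Conversely, each real in $[0,1]$ determines the maximal finite or infinite word whose intervals contain it. The affine maps act on these words by the same prefix replacements. Along an infinite orbit, the machine thus never reads a missing or misplaced symbol. Filling such positions of the initial words with arbitrary tape symbols gives a configuration with an infinite run. ∎
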